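# Density of Masses of the Ising Spin Glass down to Zero Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the eigenvalues of the Hessian of the Sherrington-Kirkpatrick model at the Parisi solution with their replica multiplicities, at every temperature below $T_c$ and without truncating the free energy. The generating function of this count, which is the one-loop free energy per momentum mode, is obtained exactly. It has a finite, non-trivial limit as $T\to0$, produced entirely by the boundary layer $x\sim T$ of the order parameter. At small momentum $p$ it diverges as $\ln(1/p)/p$, with an explicit amplitude, uniformly down to and including $T=0$. The zero temperature spectrum therefore keeps the features of full replica symmetry breaking, and the droplet-like spectrum with two eigenvalues proposed earlier is not its limit.

---

The loop expansion for short-range spin glasses starts from the Hessian of the Sherrington-Kirkpatrick (SK) model [1] at the Parisi solution [2]. A loop is a sum over the eigenvalues of this matrix, the bare masses, so it requires both their values and their multiplicities. The masses are known near the critical temperature [3], and the block structure of the Hessian is known for any number of steps of replica symmetry breaking (RSB) [4]. The propagators and the one-loop determinant have been studied in the Landau expansion near $T_c$ [5–8].

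At low temperature the available description is that of Crisanti and De Dominicis [9]. Using Pankov's scaling solution [10], they argued that only two eigenvalues remain in the outer region $x\gg T$. They left the spectrum in the boundary layer $x\sim T$ undetermined and assigned it a weight proportional to its width, concluding that a droplet-like spectrum survives alone at $T=0$. In this Letter we treat all $x$ and all $T<T_c$ together. We find that the boundary layer carries all the weight as $T\to0$, and we compute the limit.

***Model.***— We consider the Ising spin glass in zero field, with $T_c=1$ and $\beta=1/T$. An overlap fluctuation of momentum $\mathbf p$ has inverse bare propagator $z+M$, where $z=\mathbf p^2$ and [5]

$$M^{ab;cd}=\delta_{(ab);(cd)}-\beta^2\big[\langle\sigma^a\sigma^b\sigma^c\sigma^d\rangle-\langle\sigma^a\sigma^b\rangle\langle\sigma^c\sigma^d\rangle\big].$$

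Averages are taken with the weight $\exp(\beta^2\sum_{a<b}Q^{ab}\sigma^a\sigma^b)$, where $Q^{ab}$ is an $n\times n$ Parisi matrix with $R$ steps. For $z>0$ define

$$I_T(z)=\lim_{R\to\infty}\lim_{n\to0}\frac Tn\,{\rm Tr}\,g(M),\qquad g(\lambda)=\ln\frac{z+\lambda}{z+1}.\tag{1}$$

This is $T$ times the logarithmic transform of the density of masses per replica, a signed density since replica multiplicities need not be positive. The one-loop free energy density in $d$ dimensions is $f_1=\frac12\int I_T(\mathbf p^2)\,d^dp/(2\pi)^d$, with an ultraviolet cutoff. We establish three results.

**(A)** For $0<T<1$ the limit (1) exists and is given by eq. (14).

**(B)** As $T\to0$, $I_T(z)$ converges to a finite $I_0(z)$, given by the same formula evaluated on the zero temperature Parisi solution. The limit is unchanged if all labels $x>u_*T$ are dropped from the formula, provided that $u_*\to\infty$, however slowly.

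**(C)** For any $T_0<1$, uniformly in $0\le T\le T_0$,

$$I_T(z)=\sqrt{\frac{\eta_T}{2z}}\;\ln\frac1z+O(z^{-1/2}),\qquad z\to0.\tag{2}$$

Here $\eta_T$ is the slope at the origin of the Parisi function in the variable $x/T$. It is bounded away from $0$ and $\infty$.

The usual continuation in $n$ and in the box sizes is part of the definition (1). No scaling hypothesis is used.

***Low Temperature Phase.***— Let $x(t)$ be the inverse of the Parisi function, equal to $1$ for $t\ge q_c$, where $q_c$ is the largest overlap. Put $\gamma=\beta x$. The Parisi equation and the frozen field process [11] are

$$\dot\Phi=-\tfrac12(\Phi''+\gamma\Phi'^2),\qquad \Phi(1,y)=T\ln2\cosh\beta y,$$

$$dX_t=\gamma\,\Phi'(t,X_t)\,dt+dW_t,\qquad X_0=0.$$

For $T>0$ we continue them to all $t>1$, with $\Phi'=\tanh\beta y$ for $t\ge q_c$. At $T=0$ one has $\beta=\infty$ and $\Phi(1,y)=|y|$, and all time integrals stop at $t=1$.

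Write $m_t,\chi_t,\chi'_t$ for $\Phi',\Phi'',\Phi'''$ at $(t,X_t)$. Itô's formula gives

$$dm=\chi\,dW,\qquad d\chi=-\gamma\chi^2dt+\chi'dW.$$

The limit of the martingale $m_t$ is the spin $\sigma=\pm1$. We write $E_t$, ${\rm Var}_t$ and ${\rm Cov}_t$ for conditioning on the path up to time $t$.

We use the following known facts.

- For $0<T<1$ the measure $d\gamma$ has support $[0,q_c]$, a smooth density, and a single atom at $q_c$ [12]. At $T=0$, $\gamma$ is smooth and strictly increasing on $[0,1)$, with $\gamma(0)=0$ [13]. The solution is unique, and $d\gamma$ is vaguely continuous on $[0,1)$ as a function of $T\in[0,1)$ [14].
- On the support, $Em_t^2=t$ [13,14]. Differentiating twice gives, for $t<q_c$ (for $t<1$ at $T=0$),
$$E\chi_t^2=1,\qquad E\chi_t'^2=2\gamma\,E\chi_t^3.\tag{3}$$
- If a family of $\gamma$'s is locally bounded on $[0,1)$ and converges in $L^1$, and the final data converge uniformly, then the $y$-derivatives of $\Phi$ are uniformly bounded and converge locally uniformly on $t\le t_1$, for every $t_1<1$ [13].
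- $\Phi'''\le0$ for $y>0$ [12,13].

We work with the inner variable $u=x/T\in(0,\beta)$ and set $Q(u)=\inf\{t:\gamma(t)\ge u\}$. A subscript $u$, $v$ or $w$ on $m$, $\chi$ or a conditional average stands for the time $Q(u)$, $Q(v)$ or $Q(w)$. We put $e(u)=E(1-m_u^2)$. Constants $c,C$ depend only on $T_0$.

For $T>0$, integrating $d\chi$ gives

$$\chi_t=\int_t^\infty\gamma\,E_t\chi_s^2\,ds=\int_0^\beta E_t\big[1-m^2_{Q(w)\vee t}\big]dw\ \ge\ \gamma(t)(1-m_t^2).\tag{4}$$

The approach to $T=0$ is controlled by the inequality

$$\gamma(t)\,E\chi_t\le2E\chi_t^2.\tag{5}$$

To prove it, let $P(t,y)$ be the density of $X_t$ and take $\gamma$ to be a step function. Between jumps $Pe^{-\gamma\Phi}$ obeys the heat equation, and at a jump of size $j$ it is multiplied by $e^{-j\Phi}$. Both operations keep it even and non-increasing in $|y|$. By (4), $\sqrt{1-m^2}\,e^{\gamma\Phi}$ has the same property, since its logarithmic derivative is $m[\gamma-\chi/(1-m^2)]$. So does the product $h=P\sqrt{1-m^2}$. With $m=\sin\vartheta$, Chebyshev's integral inequality gives

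$$E[\chi(1-m^2)]=\int h\cos^2\vartheta\,d\vartheta\ge\frac12\int h\,d\vartheta=\frac12E\chi.$$

Multiplying by $\gamma$ and using (4) yields (5). General $\gamma$ follow by approximation. The monotonicity of $Pe^{-\gamma\Phi}$ is found in [12,13], and the argument extends to all $t$ the one given in [13] for $t=q_c$.

Since $\chi_0=1$, eqs. (3)–(5) give

$$E\chi_u\le\min(1,2/u),\qquad e(u)\le\min(1,2/u^2).\tag{6}$$

They also give $\gamma(t)\le\sqrt{2/(1-t)}$, so $\gamma$ converges in $L^1$ as $T\to0$ and (5) holds at $T=0$.

At $T=0$ the function $\gamma$ is unbounded. Otherwise $X_t$ would have a density bounded below near the origin as $t\to1$. Then $E\chi_t^2\ge c\int_{-\epsilon}^{\epsilon}\chi^2dy\ge2c\,m(t,\epsilon)^2/\epsilon\to2c/\epsilon$, contradicting (3) for small $\epsilon$.

Hence $E\chi_t\to0$ as $t\to1$, and (4) and (6) hold at $T=0$. Moreover $Q(u)$ converges as $T\to0$ to a limit below $1$. Eqs. (3) and (4) also give $1-T\le q_c\le1-T^2$. Thus on any bounded range of $u$ the derivatives of $\Phi$ are bounded uniformly in $T\le T_0$.

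Near the origin, differentiating $\gamma=E\chi'^2/2E\chi^3$ with Itô's formula gives, uniformly in $T\le T_0$,

$$Q'(u)=\eta_T+O(u),\qquad \eta_T=2/\Phi''''(0,0)^2.\tag{7}$$

On $y\ge0$ the function $-\Phi'''$ is a non-negative, non-zero solution of a linear parabolic equation, and it vanishes at $y=0$. Hopf's lemma gives $\Phi''''(0,0)<0$. By continuity in $T$, $c\le\eta_T\le C$.

***The Hessian Matrix.***— Take boxes of sizes $n=p_0,p_1,\dots,p_{R+1}=1$ and overlaps $0=Q_0<\dots<Q_R$, and put $\delta_r=p_r-p_{r+1}$. In the limit $R\to\infty$ we allow any step functions converging to $x(t)$ with $Q_R\to q_c$ and $x(t)\ge ct$ on $[0,q_c]$. Rounding $x(t)$ upwards is an example.

Each replica follows a copy of $X$. Two replicas with $a\cap b=r$ share the path up to time $Q_r$ and are conditionally independent afterwards [11]. A level index $r$ used as a subscript on $m$, $\chi$ or a conditional average stands for the time $Q_r$, and $m_{R+1}=\sigma$. Eq. (4) then reads

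$$T\chi_r=\sum_{j>r}p_j\,E_r(m_j^2-m_{j-1}^2).\tag{8}$$

For a given martingale, the identities derived below with integer boxes are polynomial in the $p_r$. They are continued to $0<p_1<\dots<p_R<1$.

The Hessian splits into Replicon eigenvalues $\lambda(r;k,l)$, with $k,l>r$, and Longitudinal-Anomalous (LA) blocks $M_k$, with $0\le k\le R+1$ [4]. Their multiplicities combine into [6]

$${\rm Tr}\,g(M)=\frac n2\sum_r\delta_r\sum_{k,l>r}\mu_r(k)\mu_r(l)\,g\big(\lambda(r;k,l)\big)+n\sum_k\mu(k)F_k.\tag{9}$$

Here $\mu(0)=1/n$ and $\mu(k)=1/p_k-1/p_{k-1}$. Also $\mu_r(k)=\mu(k)$, except that $\mu_r(r+1)=1/p_{r+1}$. Finally

$$F_k=\ln\frac{\det(z+M_k)}{\det(z+\Lambda_k)},\qquad \Lambda_k(r)=\lambda\big(r;r+1,\max(k,r+1)\big).$$

The first sum in (9) assigns Replicon masses to all $n(n-1)/2$ modes. The second corrects this assignment for the LA modes.

After the continuation, level $r$ corresponds to $\beta p_r<u\le\beta p_{r+1}$ and index $k$ to $\beta p_{k-1}<v\le\beta p_k$. For $k\ge2$,

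$$\mu(k)=-\beta\int_{\beta p_{k-1}}^{\beta p_k}\frac{dv}{v^2}.$$

***Replicon Sector.***— If $a\cap b=c\cap d=r$ and the cross-overlaps are $j,j'$, the four-spin average is $E[E_r(m_j^2)\,E_r(m_{j'}^2)]$. The eigenvalue is the double Replica Fourier Transform of $M$ in $j,j'$ [4], and each of the two transforms is a sum of the form (8). Therefore

$$\lambda(u;v,v')=1-E\big[E_u\chi_v\;E_u\chi_{v'}\big],\qquad v,v'\ge u.\tag{10}$$

Since $0\le E_u\chi_v\le\chi_u$, eq. (3) gives $0\le\lambda\le1$.

Because $\sum_k\mu_r(k)=1$, the sum over $k$ in (9) is $\beta S_u$, where

$$S_uG=TG(u)+\int_u^\beta\frac{G(u)-G(v)}{v^2}\,dv.$$

The Replicon part of $I_T$ is thus $\frac12\int_0^\beta\rho(u)\,du$, with $\rho(u)=-(S_u\otimes S_u)\,g(\lambda)$.

If $G$ is a function of time that vanishes at the final time, then $S_uG=-\int_{Q(u)}^\infty\dot G\,dt/\gamma$. Put $\bar\chi_t=E_u\chi_t$ and $\xi_t=E_u\chi_t^2$. Since $\partial_t\bar\chi_t=-\gamma\xi_t$, the factors $1/\gamma$ cancel:

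$$\rho(u)=\int_{Q(u)}^\infty\!\int_{Q(u)}^\infty\left[\frac{E\,\xi_s\xi_t}{z+\lambda}+\frac{E[\xi_s\bar\chi_t]\,E[\bar\chi_s\xi_t]}{(z+\lambda)^2}\right]ds\,dt,\tag{11}$$

where $\lambda=1-E\bar\chi_s\bar\chi_t$. As $\int\xi_t\,dt=1-m_u^2$, the Cauchy-Schwarz inequality gives

$$0\le\rho(u)\le e(u)\,(z^{-1}+z^{-2}).\tag{12}$$

***Longitudinal-Anomalous Sector.***— For $k\ge1$ the block $M_k$ acts on the vectors $\varepsilon^{ab}=(\zeta_a+\zeta_b)f_{a\cap b}$. Here $\zeta=1$ on a box $B$ of size $p_k$, $\zeta=-1$ on a second such box $B'$ with the same parent, and $\zeta=0$ elsewhere. Counting pairs gives

$$\sum_{a<b}(\varepsilon^{ab})^2=2p_k\sum_r\delta_r^{(k)}f_r^2,\qquad \delta_r^{(k)}=\begin{cases}\delta_r,&r<k-1,\\ \delta_r-p_k,&r=k-1,\\ 2\delta_r,&r\ge k.\end{cases}$$

We need the variance of $\mathcal A=\sum_{a<b}\varepsilon^{ab}\sigma^a\sigma^b$. For any box $B$ of size $p_j$ put

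$$S_B=\sum_{a\in B}\sigma^a,\qquad \Omega_B(h)=hS_B+\sum_{a\ne b\in B}f_{a\cap b}\,\sigma^a\sigma^b.$$

By (8), ${\rm Var}_{j-1}S_B=p_jT\chi_{j-1}$. Define

$$Y_r=\tfrac12(\sigma-m_r)^2,\qquad N_i=E_i\Big[h\sigma-2\sum_{r\ge j}\delta_rf_rY_r\Big].$$

We claim that

$${\rm Var}_{j-1}\Omega_B(h)=p_jE_{j-1}\Big[\sum_{i\ge j}p_i(N_i-N_{i-1})^2+2T^2\sum_{r\ge j}\delta_rf_r^2\chi_r^2\Big].$$

This is immediate for $j=R+1$. For smaller $j$, split $B$ into its sub-boxes $D$ and set $\tilde S_D=S_D-p_{j+1}m_j$. Then

$$\Omega_B(h)=\sum_D\Omega_D(h+2\delta_jf_jm_j)+f_j\sum_{D\ne D'}\tilde S_D\tilde S_{D'}-p_j\delta_jf_jm_j^2.$$

Given the path up to $Q_j$, the $\Omega_D$ are independent of each other and uncorrelated with the double sum. That sum has conditional variance $2p_j\delta_jT^2\chi_j^2$. Also $E_j\Omega_B=p_jN_j+{\rm const}$. The claim follows by downward induction.

Now $\mathcal A=\Omega_B(H)-\Omega_{B'}(H)$, where $H=\sum_{b\notin B\cup B'}f_{a\cap b}\sigma^b$ for $a\in B$. Given the path up to $Q_{k-1}$, $H$ is independent of the two boxes. Its mean is $\sum_{r<k}\delta_r^{(k)}f_rm_r$ and its variance is $T\sum_{r<k}\delta_r^{(k)}f_r^2\chi_r$. Hence

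$$\frac{\beta^2{\rm Var}\,\mathcal A}{2p_k}=\sum_r\delta_r^{(k)}f_r^2\,[1-\Lambda_k(r)]+\beta^2\sum_{i\ge k}p_i\,E\Big[(E_i-E_{i-1})\sum_r\delta_r^{(k)}f_rY_r\Big]^2.$$

The block $k=0$ corresponds to $\zeta\equiv1$. Since $m_0=0$, level $0$ decouples and $F_0=F_1$.

After the continuation, $-\beta\delta_r^{(k)}$ is the weight given to level $r$ by the positive measure

$$\int f\,d\nu_v=\int_0^vf\,du+v\,f(v)+2\int_v^\beta f\,du.$$

The block is therefore the operator $\Lambda_v+K_v$ on $L^2(\nu_v)$, with

$$\Lambda_v(u)=1-E[\chi_u\chi_{u\vee v}],\qquad K_v(u,u')=\int_0^\beta E\,{\rm Cov}_{w\vee v}(Y_u,Y_{u'})\,dw.\tag{13}$$

At the Parisi solution $K_v\ge0$ and $\Lambda_v\ge0$, and $\Lambda_v(u)=0$ for $u\ge v$.

Set $F(v)=\ln\det[1+(z+\Lambda_v)^{-1}K_v]$ and $\Delta(v)=F(0)-F(v)$. Using $\sum_k\mu(k)=1$ in (9), we obtain

$$\boxed{\,I_T(z)=\frac12\int_0^\beta\rho(u)\,du+TF(0)+\int_0^\beta\frac{\Delta(v)}{v^2}\,dv\,}\tag{14}$$

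So far this is an identity at finite $R$. We next justify the limits $R\to\infty$ and $T\to0$.

***Zero Temperature Limit.***— Let $\mathcal H$ be the space of random functions $\psi(w)$, $w>0$, with $\|\psi\|^2=\int E\psi^2\,dw$. We use the same Brownian motion for all $T$. Define $\varphi_u(w)=Y_u-E_wY_u$ for $u,w<\beta$, and zero otherwise. The map $\Pi\psi=\psi-E_v\psi$ is an orthogonal projector, and

$$K_v(u,u')=\langle\Pi\varphi_u,\Pi\varphi_{u'}\rangle.$$

We need three estimates. In them $u<u'$ and $\delta Q=Q(u')-Q(u)$.

*(i) Size.* For $w<u'$ the integrand in (13) is at most $2EY_{u'}=e(u')$ in modulus. For $w>u'$ it equals $E[m_um_{u'}(1-m^2_{w\vee v})]$, whose modulus is at most $e(w)$. By (4) and (6),

$$|K_v(u,u')|\le E\chi_{u'}\le 2/u'.\tag{15}$$

The same bound holds for $u=u'$. The kernel $1/\max(u,u')$ is bounded on $L^2(0,\infty)$ by Hardy's inequality. Hence $Vf=\sqrt{2/z}\int f(u)\varphi_u\,du$ defines an operator $V$ bounded uniformly in $T$.

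*(ii) Increments.* We have $|Y_u-Y_{u'}|\le2|m_u-m_{u'}|$. Splitting the $w$ integral at $u'$ gives

$$\|\varphi_u-\varphi_{u'}\|^2\le4u'\delta Q+E[(m_{u'}-m_u)^2\chi_{u'}].$$

For $u'\le1$ this is at most $C\,\delta Q$. Since $\varphi_0=0$, eqs. (7) and (15) give $\|\varphi_u\|^2\le C\min(u,1/u)$.

For larger $u'$ we use Itô's formula:

$$\frac d{dt}E[(m_t-m_s)^2\chi_t]=E\chi_t^3+2E[(m_t-m_s)\chi_t\chi'_t]-\gamma E[(m_t-m_s)^2\chi_t^2].$$

By (3), the middle term has modulus at most $4(2\gamma E\chi^3)^{1/2}\le\frac12E\chi^3+16\gamma$. Take $s=0$, and note that $E[m_t^2\chi_t]\le1$ and $\int_0^{q_c}\gamma\,dt\le1$. This shows that $\int_0^{q_c}E\chi^3dt\le C$. Therefore

$$\|\varphi_u-\varphi_{u'}\|^2\le4u'\delta Q+U(u')-U(u),\tag{16}$$

where $U(u)=\int_0^{Q(u)}(2E\chi^3+16\gamma)\,dt$ is increasing and bounded by $C$.

*(iii) The part removed by $\Pi$.* Let $\Pi^\perp=1-\Pi$. From the definitions,

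$$\|\Pi^\perp(\varphi_u-\varphi_{u'})\|^2\le v\,{\rm Var}\,E_v(Y_u-Y_{u'})\le4v\,\delta Q.$$

For $u\ge v$ there are the sharper bounds

$$\|\Pi^\perp\varphi_u\|^2\le CvQ(v)^2e(u),\qquad\|\Pi^\perp(\varphi_u-\varphi_{u'})\|^2\le CvQ(v)^2\delta Q.\tag{17}$$

Indeed $E_vY_u=\frac12E_v(1-m_u^2)$, so it suffices to prove

$${\rm Var}\,E_t(m_{s'}^2-m_s^2)\le Ct^2\,E(m_{s'}^2-m_s^2),\qquad t\le s<s',$$

where $s'$ lies in the support or is the final time. The conditional expectation lies in $[0,1]$, so only small $t$ matter. Split $[s,s']$ at time $1/2$.

The earlier part is $\int E_t\chi_\tau^2\,d\tau$. This is an even function of $X_t$ whose second derivative is bounded by $C$ times the length of the interval, which gives the estimate.

The later part is $G(t,X_t)=E_tH(X_{1/2})$, with $H$ even and $0\le H\le1$. The drift is bounded, so transition densities are Gaussian up to factors $e^{\pm C(1+|y-y'|)}$. Cauchy-Schwarz then gives $|G(t,y)|\le Ce^{Cy^2}(EH^2)^{1/2}$ for $t\le1/4$. Interior parabolic estimates give the same bound for $G''$ when $t\le1/8$. As $G$ is even,

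$${\rm Var}\,G(t,X_t)\le C\,EH^2\;E\big[X_t^4e^{CX_t^2}\big]\le Ct^2EH$$

for small $t$. This proves (17).

We now write $\Delta(v)$ in a form that makes sense at $T=0$, where $F(0)$ need not be finite. For $\mathsf A\ge0$ of trace class and $\mathsf B\ge0$ bounded, put

$$\ell(\mathsf A|\mathsf B)=\ln\det[1+(1+\mathsf B)^{-1}\mathsf A],\qquad\ell(\mathsf A)=\ell(\mathsf A|0).$$

Then $0\le\ell(\mathsf A|\mathsf B)\le\ell(\mathsf A)\le{\rm tr}\,\mathsf A$. If $\mathsf B$ is of trace class, $\ell(\mathsf A|\mathsf B)=\ell(\mathsf A+\mathsf B)-\ell(\mathsf B)$. In particular $\ell$ is subadditive.

Let $L^<$ and $L^>$ be the parts $u<v$ and $u>v$ of $VV^*=\frac2z\int\varphi_u\otimes\varphi_u\,du$, and let

$$\tilde L=\int_0^v\frac{\varphi_u\otimes\varphi_u}{z+\Lambda_v(u)}\,du+\frac vz\,\varphi_v\otimes\varphi_v.$$

For $T>0$ we have $F(0)=\ell(V^*V)$ and $F(v)=\ell(\Pi(L^>+\tilde L)\Pi)$. Consequently $\Delta=\Delta_1+\Delta_2-\Delta_3$, where

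$$\begin{aligned}\Delta_1&=\ell(V^*\Pi^\perp V\,|\,V^*\Pi V),\\ \Delta_2&=\ell(\Pi L^<\Pi\,|\,\Pi L^>\Pi),\\ \Delta_3&=\ell(\Pi\tilde L\Pi\,|\,\Pi L^>\Pi).\end{aligned}\tag{18}$$

At $T=0$, eq. (18) defines $\Delta$, and the term $TF(0)$ is omitted from (14). Bounding each $\ell$ by a trace and using (ii) and (iii), we get

$$|\Delta(v)|\le\frac Cz\min\{v^2,\ln(2+v)\},\qquad TF(0)\le\frac Cz\,T\ln(2+\beta).\tag{19}$$

Let $T\to0$. For each $u$, the variables $m_u$ and $\chi_u$ converge in mean square. So does $\sigma$, because $E(\sigma-m_t)^2=1-t$. The projectors $E_v$ converge strongly, by continuity of the Brownian filtration.

It follows that (10) converges pointwise, and that $\rho(u)$ converges by bounded convergence. Also $\varphi_u$ converges in $\mathcal H$, since $E\varphi_u(w)^2\le e(w)$ for $w>u$.

By (ii) and (17), the first arguments in (18) converge in trace norm. The operator $V$ is uniformly bounded and converges on functions of compact support, so it converges strongly. The same holds for $V^*$, because $|\langle\varphi_u,\psi\rangle|\le C_\psi e(u)$ whenever $\psi$ is bounded and has bounded support in $w$. The second arguments in (18) therefore converge strongly, and $\Delta(v)$ converges.

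Eqs. (6), (12) and (19) now allow dominated convergence in (14). This gives $I_T\to I_0$.

Suppose that the labels $u,v,v'$ are restricted to values below $u_*\le\beta$, including inside the blocks, with $u_*\to\infty$. This replaces the weight $1/\gamma$ in $S_u$ by a smaller positive one and multiplies $V$ by a cutoff that tends strongly to the identity. All the bounds and limits are unchanged, which completes the proof of (B).

The limit $R\to\infty$ at fixed $T>0$ is a simpler case of the same argument. The labels are bounded, and the derivatives of $\Phi$ are bounded and converge uniformly [14]. One has $E\chi_u^2\to1$ uniformly, so $z+\lambda\ge z/2$ for large $R$. The factor $2/z$ in $V$ becomes $2/(z+\Lambda_0(u))$. The condition $x(t)\ge ct$ gives $Q(v)\le Cv$, and hence the bound $|\Delta(v)|\le C_{T,z}v^2$ needed at small $v$. This proves (A).

***Small Masses.***— Fix a small $v_0$ and let $z\le v_0^2$. We show that everything in (14) is $O(z^{-1/2})$ except the contribution of $\Delta_2$ from $\sqrt z<v<v_0$.

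For $u\le v\le2v_0$, eqs. (3) and (7) give

$$\Lambda_v(u)=\int_{Q(u)}^{Q(v)}\gamma\,E[\chi_u\chi_s^2]\,ds\ge c\,(v^2-u^2).\tag{20}$$

Consider the Replicon part with $u\le v_0$. In (11) we have $\bar\chi_t\le\chi_u\le C$. Also $\lambda\ge1-E\chi_u\chi_s$, and likewise with $t$ in place of $s$. Thus $\rho\le J+CJ^2$, where by (20)

$$J=\int_{Q(u)}^\infty\frac{E\chi_s^2\,ds}{z+1-E\chi_u\chi_s}\le C\min\Big\{z^{-1/2},\frac{\ln(2+u^2/z)}u\Big\}.$$

For $u>v_0$, the definition of $S_u$ gives $\rho\le4u^{-2}\ln(1+1/z)$. Hence $\int\rho\,du=O(z^{-1/2})$.

For the LA part we use a bound on determinants. Suppose that on an interval $\mathcal J$ the vectors $\psi_u$ satisfy $\|\psi_u\|^2\le\omega$. Suppose also that $\|\psi_u-\psi_{u'}\|^2$ is bounded by the increments of a monotone function of total variation at most $\omega$. Then

$$\ell\Big(\frac2z\int_{\mathcal J}\psi_u\otimes\psi_u\,du\Big)\le C\sqrt{|\mathcal J|\,\omega/z}.\tag{21}$$

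To see this, cut the range of the monotone function into $N$ equal parts and project onto one vector from each part. The eigenvalues beyond the $N$-th then sum to at most $S/N$, where $S=2|\mathcal J|\omega/z$ also bounds the trace. So the $j$-th eigenvalue is at most $6S/j^2$, and $\sum_j\ln(1+6S/j^2)\le\pi\sqrt{6S}$.

By (6) and (16), the $\varphi_u$ satisfy these hypotheses with $\omega=C$ on $(0,1)$ and on each dyadic interval beyond it. Subadditivity gives

$$TF(0)\le C\sqrt{T/z},\qquad \Delta_2,\ \Delta_3\le C\sqrt{(1+v)/z}.$$

Here we have used that the atom in $\tilde L$ adds at most $\ln(1+2/z)$.

Next, $\Delta_1\le\ell(\Pi^\perp L^<\Pi^\perp)+\ell(\Pi^\perp L^>\Pi^\perp)$. For the first term we use $\omega=4vQ(v)$ if $v\le1$, and the bound $\ell(L^<)$ otherwise. For the second we use (17) on the same dyadic intervals. This gives

$$\Delta_1\le C\min(v^{3/2},v^{1/2})/\sqrt z.$$

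Thus $v>v_0$ contributes $O(z^{-1/2})$ to (14). By (19), so does $v<\sqrt z$.

For $\sqrt z<v<v_0$ put $\theta=v\sqrt{2\eta_T/z}$. We have just shown that $\Delta_1\le C\theta\sqrt v$. Treating the atom separately and using (20),

$$\Delta_3\le\ln\Big(1+\frac{Cv^2}z\Big)+\int_0^v\frac{Cv\,du}{z+c(v^2-u^2)}\le C\ln(2+\theta^2).$$

It remains to find $\Delta_2$. For $u\le v$ one has $\Pi\varphi_u(w)=-m_u(\sigma-m_{w\vee v})$. Given $f$ on $(0,v)$, set

$$\psi_f=\int_0^v f\,\Pi\varphi_u\,du,\qquad Z=\int_0^vfm_u\,du=\int_0^{Q(v)}h\chi\,dW,\qquad h(t)=\int_{\gamma(t)}^vf\,du.$$

By (4), $\|\psi_f\|^2=E[Z^2\chi_v]$.

Put $\tilde Z=\int_0^{Q(v)}h\,dX$. Let $\mathcal E$ be the Girsanov density that turns $X$ into a Brownian motion on $[0,Q(v)]$. On this interval the drift is at most $v$, and $\chi_t-1$ and $\mathcal E-1$ are $O(\sqrt v)$ in every $L^p$. The Burkholder inequality gives $\|Z\|_4\le C\|h\|$ and $\|Z-\tilde Z\|_4\le C\sqrt v\,\|h\|$, where $\|h\|^2=\int h^2dt=EZ^2$. By Hölder's inequality, each of

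$$E[Z^2\chi_v],\qquad E[Z\tilde Z\mathcal E\chi_v],\qquad E[\tilde Z^2\mathcal E^2\chi_v]\tag{22}$$

equals $(1+O(\sqrt v))\|h\|^2$.

By (7), $\|h\|^2$ is $1+O(v)$ times the quadratic form in $f$ of the kernel $\eta_T\min(u,u')$ on $(0,v)$. This kernel has eigenvalues $\eta_Tv^2/\pi^2(j-\frac12)^2$, $j\ge1$. The product formula for $\cosh$ then gives

$$\Delta_2\le\ell(\Pi L^<\Pi)\le\ln\cosh[\theta(1+C\sqrt v)].$$

For the lower bound, let $\mathsf P$ project onto the orthogonal complement of all $\Pi\varphi_u$ with $u>v$. Since $(1+\Pi L^>\Pi)^{-1}\ge\mathsf P$, we have $\Delta_2\ge\ell(\mathsf P\Pi L^<\Pi\mathsf P)$.

Impose on $f$ the single linear condition $\int h\,dt=0$, and take the test vector

$$\tilde\psi(w)=-\mathcal E\tilde Z\,(\sigma-m_{w\vee v}),\qquad w<\beta.$$

For $u>v$, the Markov property gives $\langle\tilde\psi,\Pi\varphi_u\rangle=E[\mathcal E\tilde Z\,G(X_{Q(v)})]$ for some bounded function $G$. This vanishes, because under the Brownian measure $\tilde Z$ is centered and independent of $X_{Q(v)}$. Thus $\mathsf P\tilde\psi=\tilde\psi$, and (22) yields

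$$\|\mathsf P\psi_f\|^2\ge\frac{\langle\psi_f,\tilde\psi\rangle^2}{\|\tilde\psi\|^2}\ge(1-C\sqrt v)\,\|h\|^2.$$

By the min-max principle, the linear condition costs at most the largest eigenvalue:

$$\Delta_2\ge\ln\cosh[\theta(1-C\sqrt v)]-\ln(1+C\theta^2).$$

Collecting these bounds,

$$|\Delta(v)-\theta|\le C\big[\theta\sqrt v+\ln(2+\theta^2)\big],\qquad\sqrt z<v<v_0.$$

Integrated against $dv/v^2$, the right side gives $O(z^{-1/2})$, while $\theta$ gives $\sqrt{2\eta_T/z}\,\ln(v_0/\sqrt z)$. This proves (C).

***Conclusions.***— Eq. (14) gives the generating function of the bare masses, with their multiplicities, throughout the zero-field spin glass phase and at $T=0$. By (2), (12) and (19), $|I_T(\mathbf p^2)|$ has an integrable bound independent of $T\le T_0$ when $d\ge2$. The one-loop free energy therefore converges as $T\to0$ to a finite correction to the ground state energy. The singularity $\sqrt{2\eta_T}\,\ln(1/p)/p$ is the traced counterpart of the $p^{-3}$ propagators known near $T_c$ [5]. Its amplitude does not depend on the order of the limits $T\to0$ and $p\to0$.

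These results change the picture proposed in [9]. Two bounded eigenvalues with replica symmetric multiplicities would give $I_T(z)=O(T)$ at fixed $z$, and so $I_0=0$, which (2) excludes. The multiplicity of the scale $x$ is proportional to $dx/x^2$. A layer of width $T$ therefore has weight of order $1/T$, and by (B) it is the outer region that drops out. An elementary check is

$$\lim_{n\to0}\frac Tn\,{\rm Tr}(1-M)=-\frac\beta2\int_0^1(1-q(x)^2)\,dx,$$

where $q(x)$ is the Parisi function. The right side is the internal energy per spin, which does not vanish at $T=0$.

Eq. (9) also has a term of order $n^2$, equal to $-\frac12n^2\beta^2\rho(0)$. This is the quantity from which Aspelmeier, Moore and Young [8] obtained, in the truncated model, an interface free energy that violates droplet scaling. At $T=0$, eqs. (11) and (7) give

$$\rho(0)=\int_0^1\!\!\int_0^1\frac{(1+z)\,ds\,dt}{[1+z-\kappa(s)\kappa(t)]^2}\simeq\frac{\pi\eta_0}{2z}\quad(z\to0),\qquad\kappa(t)=1-\int_0^t\gamma.$$

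So the $p^{-2}$ singularity of this term is present at zero temperature as well.

All these statements concern Gaussian fluctuations about the mean-field solution. At that order there is no cross-over to a droplet-like spectrum as $T\to0$. Whether higher loops preserve the RSB phase in a given dimension is not decided here.

**References**

[1] D. Sherrington and S. Kirkpatrick, Phys. Rev. Lett. **35** (1975) 1792.

[2] G. Parisi, Phys. Rev. Lett. **43** (1979) 1754; J. Phys. A **13** (1980) L115.

[3] J. R. L. de Almeida and D. J. Thouless, J. Phys. A **11** (1978) 983; C. De Dominicis and I. Kondor, Phys. Rev. B **27** (1983) 606.

[4] T. Temesvári, C. De Dominicis and I. Kondor, J. Phys. A **27** (1994) 7569; C. De Dominicis, D. M. Carlucci and T. Temesvári, J. Phys. I France **7** (1997) 105.

[5] C. De Dominicis, I. Kondor and T. Temesvári, *Beyond the Sherrington-Kirkpatrick Model*, arXiv:cond-mat/9705215.

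[6] C. De Dominicis and P. Di Francesco, arXiv:cond-mat/0301066; I. R. Pimentel and C. De Dominicis, arXiv:1412.8688.

[7] T. Aspelmeier and M. A. Moore, arXiv:cond-mat/0211707; T. Temesvári, arXiv:0911.0362.

[8] T. Aspelmeier, M. A. Moore and A. P. Young, *Interface energies in Ising spin glasses*, arXiv:cond-mat/0209290.

[9] A. Crisanti and C. De Dominicis, *Low Temperature Mass Spectrum in the Ising Spin Glass*, arXiv:1010.0637; *Stability of the Parisi Solution for the Sherrington-Kirkpatrick model near T=0*, arXiv:1101.5233.

[10] S. Pankov, Phys. Rev. Lett. **96** (2006) 197204.

[11] H.-J. Sommers and W. Dupont, J. Phys. C **17** (1984) 5785; M. Mézard and M. A. Virasoro, J. Physique **46** (1985) 1293.

[12] P. Lopatto, *Full replica symmetry breaking in the Sherrington-Kirkpatrick model*, arXiv:2607.11756.

[13] H.-B. Chen, *FRSB in the SK spin glass: convergence to full-interval support at zero temperature*, arXiv:2607.18032.

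[14] A. Auffinger and W.-K. Chen, Probab. Theory Relat. Fields **161** (2015) 817; Commun. Math. Phys. **335** (2015) 1429; Ann. Probab. **45** (2017) 4617; W.-K. Chen, M. Handschy and G. Lerman, Probab. Theory Relat. Fields **171** (2018) 53; A. Auffinger, W.-K. Chen and Q. Zeng, Commun. Pure Appl. Math. **73** (2020) 921.
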